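\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\Br{\operatorname{Br}\nolimits}
\def\coker{\operatorname{coker}\nolimits}
\def\CC{{\mathcal{C}}}
\def\CF{{\mathcal{F}}}
\def\BZ{{\mathbf{Z}}}

\begin{document}
\title{Conway mutation and Markov moves for finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Rouquier \cite{Rou} has shown that Hochschild homology of $2$-braid groups
satisfies the Markov conditions on all finite Coxeter groups at once. In
type $A$, Markov's theorem explains what such a trace measures: it is an
invariant of links, here the one constructed by Khovanov \cite{Kh}. We ask what
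becomes of Markov's theorem when the moves are allowed to pass through every
finite Coxeter group.

We show that distinct knots become equivalent, and we identify a mechanism:
\emph{every positive Conway mutation is realized by a stabilization into
type $D$, a conjugation and a destabilization}. In the other direction, we show
that equivalent links have homeomorphic branched double covers, and that not
every mutation is an equivalence. So, for alternating knots, the equivalence
relation lies between positive mutation and mutation. It is exactly positive
mutation for two-bridge knots and for a large class of Montesinos knots. For
families of Weyl groups, we determine when Markov's theorem remains true for
knots: this happens if and only if $D_4$ is left out. We do not prove that
equivalent links are positive mutants in general.

It follows that invariance under positive mutation is a formal property of
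Markov $2$-traces defined in type $D$. For Khovanov-Rozansky homology of knots,
this invariance is due to Jaeger \cite{Ja}, whose proof uses matrix
factorizations and whose braid form for tangles we borrow. Kirk and Livingston
\cite{KiLi} have shown that positive mutation preserves $S$-equivalence classes,
and Baader, Lewark and Liechti \cite{BLL} have met positive mutation in their
study of open books attached to graphs. Our computation takes place in the
orbifold braid group of Allcock \cite{Al}, in the form given by Crisp and Paris
\cite{CrPa}. It was suggested by quiver mutation in type $D$
(cf.\ \cite{GrMa}). The invariants are built from Crisp's unfoldings \cite{Cr}
and from the geometric monodromy of simple singularities \cite{PeVa}.

We define the equivalence relation and put mutations in braid form in
\S\ref{se:equiv}. The results are stated in \S\ref{se:results} and proven in
\S\ref{se:proofs}.

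\section{Notations}
A \emph{diagram} is the Coxeter diagram $\Gamma$ of a finite Coxeter group,
possibly disconnected or empty. We denote by $B_\Gamma$ its braid group, with
generators $\sigma_s$ indexed by the vertices. We put $\Br_n=B_{A_{n-1}}$, with
generators $\sigma_1,\ldots,\sigma_{n-1}$.

We number the vertices of $D_n$ by $0,1,\ldots,n-1$, where $1,\ldots,n-1$ form a
path and $0$ is joined to $2$. This gives a morphism $\Br_n\to B_{D_n}$, which we
omit from the notation. We denote by $\theta$ the automorphism of $B_{D_n}$ that
swaps $\sigma_0$ and $\sigma_1$ and fixes the other generators.

Links are oriented links in the oriented $3$-sphere, up to isotopy. We denote by
$\Sigma(L)$ the double cover of $S^3$ branched along $L$, an oriented manifold.
We put $\Lambda=\BZ[t^{\pm1}]$. Given a knot $K$, we denote by $A(K)$ its
Alexander module over $\Lambda$ and by $K^r$ its reverse.

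\section{Markov equivalence}
\label{se:equiv}
\subsection{Moves}
A \emph{family} is a class $\CF$ of diagrams that contains all the $A_n$'s and is
closed under isomorphisms and under taking full subdiagrams.

\begin{defi}
We call $\CF$-equivalence the equivalence relation on pairs $(\Gamma,b)$, with
$\Gamma\in\CF$ and $b\in B_\Gamma$, generated by
\begin{itemize}
\item conjugation: $(\Gamma,b)\sim(\Gamma,gbg^{-1})$ for $g\in B_\Gamma$
\item stabilization: $(\Gamma',b)\sim(\Gamma,f(b)\sigma_s^{\pm1})$ for $s$ a vertex
of $\Gamma$ and $f$ an isomorphism from $\Gamma'$ to $\Gamma\setminus s$.
\end{itemize}
When $\CF$ consists of all diagrams, we call it Markov equivalence.
\end{defi}

These are the moves that occur in the definition of Markov traces and
$2$-traces in \cite{Rou}. By the theorems of Alexander and Markov \cite{Bi}, the
classical braids with a given closure lie in a single class. So, it makes sense
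to say that two links are $\CF$-equivalent.

\subsection{Mutation}
Let $L$ be a link and consider a ball whose boundary meets $L$ transversally in
four points, two incoming and two outgoing. A \emph{mutation} rotates the tangle
in the ball by one of the three half-turns that permute these points without
fixing any. Exactly one of them preserves the set of incoming points: this is
the \emph{positive} mutation. For the other two, the tangle has to be reversed.
Two links are \emph{mutants} (resp.\ \emph{positive mutants}) if they are related
by a sequence of mutations (resp.\ of positive mutations).

\smallskip
Let $1\le k<n$ and let
\begin{equation}
\label{eq:ab}
a\in\langle\sigma_1,\ldots,\sigma_k\rangle\subset\Br_n
\quad\text{and}\quad
b\in\langle\sigma_k,\ldots,\sigma_{n-1}\rangle\subset\Br_n.
\end{equation}
We view $a$ as a braid on the strands $1,\ldots,k+1$ and we close its first $k-1$
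strands on the left. This gives a tangle $T_a$, with two incoming ends at the
bottom and two outgoing ends at the top. Similarly, we view $b$ as a braid on the
strands $k,\ldots,n$ and we close its last $n-k-1$ strands on the right, to obtain a
tangle $T'_b$. The closure of the composite tangle $T_aT'_b$ is the closure of
$ab$.

\begin{lemma}
\label{le:form}
The closure of $\sigma_k^{-1}a\sigma_kb$ is obtained from that of $ab$ by positive
mutation of $T_a$. Every positive mutation is of this form, with $n\ge4$ and $k$
odd.
\end{lemma}

\begin{proof}
The positive mutation replaces $T_a$ by its image under the half-turn about the
vertical axis. Turning the ball back, with the ends fixed, creates opposite
crossings above and below it. So, that image is $T_{\sigma_k^{-1}a\sigma_k}$.

By \cite[Lemmas 3.3 and 3.4]{Ja}, any positive mutation can be presented as the
half-turn about the vertical axis of a tangle with incoming ends at the bottom and
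outgoing ends at the top, and any such tangle is the partial closure on the right
of a braid. We apply the second statement to the outer tangle, and to the image of
the inner tangle under the half-turn. This provides $b$ and $a$. Finally, classical
stabilizations on the outermost closed strands increase $k$ or $n-k$ without
changing the tangles.
\end{proof}

\section{Links up to Markov equivalence}
\label{se:results}
\subsection{Mutation as a Markov move}
\subsubsection{Main Theorem}
The following theorem is proven in \S\ref{se:typeD}.

\begin{thm}
\label{th:main}
Let $n\ge4$ and let $a,b$ be as in (\ref{eq:ab}). There are conjugates $\gamma$ of
$ab$ and $\gamma'$ of $\sigma_k^{-1}a\sigma_kb$ in $\Br_n$ such that
$$\gamma\sigma_0\quad\text{and}\quad\theta^{k-1}(\gamma'\sigma_0)$$
are conjugate in $B_{D_n}$.
\end{thm}

Note that $\theta(\gamma'\sigma_0)=\theta(\gamma')\sigma_1$ is a stabilization of
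$\gamma'$, at the vertex $1$. Together with Lemma \ref{le:form}, this gives the
next result.

\begin{cor}
\label{cor:main}
Positive mutants are Markov equivalent. Each positive mutation requires a single
stabilization outside type $A$, which is positive and of type $D$.
\end{cor}

For example, the Conway and Kinoshita-Terasaka knots are positive mutants
\cite[\S2]{Ja}, hence are Markov equivalent.

\subsubsection{Markov $2$-traces}
Recall from \cite{Rou} that a Markov $2$-trace on $\CF$ attaches to
$b\in B_\Gamma$ an object $M_\Gamma(F_b)$ of a category $\CC_\Gamma$. The
isomorphism class of that object is invariant under conjugation, and
$$M_\Gamma(F_{b\sigma_s^{\pm1}})\simeq T_{\Gamma,s,\pm}\,\CC(i_s)\,
M_{\Gamma\setminus s}(F_b)\quad\text{for }b\in B_{\Gamma\setminus s},$$
for certain functors $\CC(i_s):\CC_{\Gamma\setminus s}\to\CC_\Gamma$ and
$T_{\Gamma,s,\pm}:\CC_\Gamma\to\CC_\Gamma$.

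\begin{cor}
\label{cor:trace}
Consider a Markov $2$-trace on a family containing the $D_n$'s, such that the
functors $T_{D_n,0,+}\,\CC(i_0)$ are injective on isomorphism classes. Two links
related by a positive mutation are the closures of braids $\beta$ and $\beta'$ with
the same number of strands and the same exponent sum, such that
$M(F_\beta)\simeq M(F_{\beta'})$.
\end{cor}

\begin{proof}
Take $k$ odd in Lemma \ref{le:form} and apply $M_{D_n}$ to the two conjugate
elements $\gamma\sigma_0$ and $\gamma'\sigma_0$.
\end{proof}

The main result of \cite{Rou} provides such a $2$-trace with values in triply
graded vector spaces, for which $T_{D_n,0,+}\,\CC(i_0)$ is a shift of gradings.
Its restriction to type $A$ is Khovanov-Rozansky homology, up to a shift that
depends on the number of strands and on the exponent sum. We recover in this way
Jaeger's theorem \cite[Corollary 1.2]{Ja}, with no condition on the components of
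the link.

\subsection{Invariants of Markov classes}
The next theorem allows moves through all finite Coxeter groups, including the
non-crystallographic ones. It is proven in \S\ref{se:unfold}--\S\ref{se:burau}.

\begin{thm}
\label{th:inv}
Let $L$ and $L'$ be Markov equivalent links.
\begin{itemize}
\item[(i)] There is an orientation preserving homeomorphism
$\Sigma(L)\simeq\Sigma(L')$.
\item[(ii)] If $L$ and $L'$ are knots, then
$A(L)^{\oplus N}\simeq A(L')^{\oplus N}$ for some $N\ge1$.
\end{itemize}
\end{thm}

Greene \cite[Theorem 1.1]{Gr} has shown that links with connected reduced
alternating diagrams and homeomorphic branched double covers are mutants. We
deduce a partial converse to Corollary \ref{cor:main}.

\begin{cor}
Markov equivalent non-split alternating links are mutants.
\end{cor}

The positivity assumption cannot be removed from Corollary \ref{cor:main}.

\begin{prop}
\label{pr:negative}
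There is a knot $K$ such that the mutants $K\#K$ and $K\#K^r$ are not Markov
equivalent.
\end{prop}

The full converse holds in the following cases.

\begin{prop}
\label{pr:converse}
Let $K$ be the unknot, a two-bridge knot, or a Montesinos knot with at least four
non-integral rational tangles, one of which has an even denominator. A knot is
Markov equivalent to $K$ if and only if it is a positive mutant of $K$.

In the first two cases, $K$ is the only such knot. In the last case, these are the
knots obtained by reordering the rational tangles.
\end{prop}

\subsection{Markov's theorem for Weyl groups}

\begin{thm}
\label{th:weyl}
Let $\CF$ be a family of diagrams of Weyl groups. The following assertions are
equivalent:
\begin{itemize}
\item two knots are $\CF$-equivalent only if they are isotopic
\item $D_4\not\in\CF$.
\end{itemize}
\end{thm}

The last three statements are proven in \S\ref{se:applications}.

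\section{Proofs}
\label{se:proofs}
\subsection{Type $D$}
\label{se:typeD}
Let $G=B_{D_n}\rtimes\langle\tau\rangle$, where $\tau$ has order $2$ and acts by
$\theta$. So, $\tau\sigma_1\tau=\sigma_0$ and $\tau$ commutes with $\sigma_i$ for
$i\ge2$. We put
$$x_1=\tau\quad\text{and}\quad x_{i+1}=\sigma_ix_i\sigma_i^{-1}
\quad\text{for }1\le i<n.$$
Given $1\le i<n$, we put
$$\omega_i=x_1\cdots x_{i-1},\qquad z_i=x_ix_{i+1}\sigma_i,\qquad
z'_i=\omega_iz_i\omega_i^{-1}.$$
The first assertion below says that $\Br_n$ acts on the $x_j$'s by Artin's
formulas (cf.\ \cite[Proposition 2.1]{CrPa}).

\begin{lemma}
\label{le:z}
Let $1\le i<n$.
\begin{itemize}
\item[(i)] $\sigma_i$ commutes with $x_ix_{i+1}$, and with $x_j$ for $j\ne i,i+1$.
\item[(ii)] $z_i$ and $z'_i$ are conjugate to $\sigma_0$ by elements of $\Br_n$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $x_j=g\tau g^{-1}$ with $g=\sigma_{j-1}\cdots\sigma_1$. If $j<i$, then
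$\sigma_i$ commutes with $g$ and $\tau$. If $j\ge i+2$, then
$\sigma_ig=g\sigma_{i+1}$, and $\sigma_{i+1}$ commutes with $\tau$. In both cases
$\sigma_i$ commutes with $x_j$.

We have $x_1x_2=\sigma_0\sigma_1^{-1}$. So, $x_1x_2$ commutes with $\sigma_1$ and
$z_1=z'_1=\sigma_0$. Let $i\le n-2$. Conjugation by $\sigma_i\sigma_{i+1}$ acts as
follows:
$$x_i\mapsto x_{i+1},\qquad x_{i+1}\mapsto x_{i+2},\qquad
\sigma_i\mapsto\sigma_{i+1}.$$
By induction, we obtain (i) and the assertion on $z_i$.

We have $\sigma_i^{-1}x_{i+1}\sigma_i=x_i$, hence
$\sigma_i^{-1}x_i\sigma_i=x_ix_{i+1}x_i^{-1}$ by (i). It follows that conjugation by
$\sigma_i^{-1}\sigma_{i+1}^{-1}$ acts as follows:
$$x_i\mapsto x_ix_{i+1}x_i^{-1},\qquad x_{i+1}\mapsto x_ix_{i+2}x_i^{-1},\qquad
\sigma_i\mapsto\sigma_{i+1}=x_i\sigma_{i+1}x_i^{-1}.$$
So, it sends $z_i$ to $x_iz_{i+1}x_i^{-1}$. Since it fixes $\omega_i$, it sends
$z'_i$ to $z'_{i+1}$, and we conclude by induction.
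\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $\omega=\omega_k$, $y=x_kx_{k+1}$ and $\beta'=\sigma_k^{-1}a\sigma_kb$. By Lemma
\ref{le:z}(i), the element $\omega y=x_1\cdots x_{k+1}$ commutes with $a$, and
$\omega$ commutes with $b$. Therefore
$$az'_kb=a\,(\omega y)\,\sigma_k\,\omega^{-1}b
=\omega\,(y\,a\sigma_kb)\,\omega^{-1}=\omega\,(z_k\beta')\,\omega^{-1}.$$
We have $\omega\in B_{D_n}\tau^{k-1}$, so $az'_kb$ and $\theta^{k-1}(z_k\beta')$ are
conjugate in $B_{D_n}$.

Write $z_k=u\sigma_0u^{-1}$ and $z'_k=v\sigma_0v^{-1}$ with $u,v\in\Br_n$, and put
$\gamma=v^{-1}bav$ and $\gamma'=u^{-1}\beta'u$. Then $az'_kb$ is conjugate in
$B_{D_n}$ to $\gamma\sigma_0$, and $z_k\beta'$ is conjugate in $B_{D_n}$ to
$\gamma'\sigma_0$.
\end{proof}

\subsection{Unfolding}
\label{se:unfold}
We reduce Theorem \ref{th:inv} to simply laced diagrams, using the construction
of \cite{Cr}.

Let $\Gamma$ be a diagram and let $N\ge 1$ be divisible by $m-1$ for every label
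$m$ of an edge. An \emph{$N$-unfolding} of $\Gamma$ is a graph $\tilde\Gamma$ with a
map from its vertices to those of $\Gamma$, such that
\begin{itemize}
\item every fiber has $N$ elements
\item every edge of $\tilde\Gamma$ lies over an edge of $\Gamma$
\item the part of $\tilde\Gamma$ over an edge with label $m$ is a disjoint union of
paths $A_{m-1}$.
\end{itemize}

\begin{lemma}
\label{le:unfold}
There is a unique $N$-unfolding, up to isomorphism over $\Gamma$. It is a disjoint
union of diagrams of type $A$, $D$ or $E$. There is a morphism
$B_\Gamma\to B_{\tilde\Gamma},\ b\mapsto\tilde b$, that sends $\sigma_s$ to the product
of the generators indexed by the fiber over $s$.
\end{lemma}

\begin{proof}
The vertices of a path over an edge lie alternately in the two fibers. If $m$ is
odd, there is only one kind of such a path. If $m$ is even, there are two kinds,
and they occur equally often because the fibers have the same size. The
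assumption on $N$ shows that the part over each edge exists, and it is unique up
to isomorphism. When $m=3$, it is a perfect matching.

Each component of $\Gamma$ is a tree with at most one label larger than $3$. This
gives existence and uniqueness. A simply laced component unfolds to $N$ copies of
itself. The other components unfold to copies of the following diagrams:
$$B_n\rightsquigarrow A_{2n-1}\sqcup D_{n+1},\quad F_4\rightsquigarrow E_6,\quad
H_3\rightsquigarrow D_6,\quad H_4\rightsquigarrow E_8,\quad
I_2(m)\rightsquigarrow A_{m-1}.$$

In $\Br_m$, let $c_+$ and $c_-$ be the products of the generators with even and
odd index. The two alternating products of $c_+$ and $c_-$ with $m$ factors are
both equal to the half twist. This proves the braid relations.
\end{proof}

Consider a chain of moves from $\beta\in\Br_n$ to $\beta'\in\Br_{n'}$, and choose
an $N$ suitable for all the diagrams in the chain. An $N$-unfolding of $\Gamma$
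restricts to one of $\Gamma\setminus s$. So, unfolding turns a conjugation into a
conjugation, and a stabilization into $N$ successive stabilizations. We obtain a
chain of moves through simply laced diagrams, from
$(\beta,\ldots,\beta)\in\Br_n^N$ to $(\beta',\ldots,\beta')\in\Br_{n'}^N$.

\subsection{Open books}
\label{se:open}
We refer to \cite{Et} for open books. Let $\Gamma$ be a connected simply laced
diagram. Consider oriented surfaces that are regular neighborhoods of a union of
circles $c_s$, where $c_r$ and $c_s$ cross once if $r$ and $s$ are joined, and are
disjoint otherwise.

There is only one such surface $P_\Gamma$, up to an orientation preserving
homeomorphism that respects the circles. Indeed, since $\Gamma$ is a tree, the
circles can be oriented so that the crossings have prescribed signs. The only
remaining datum is the cyclic order of the three crossings on the circle attached
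to the branch vertex, if there is one. Reversing all the circles reverses that
order and keeps the signs.

Sending $\sigma_s$ to the Dehn twist along $c_s$ defines a morphism from $B_\Gamma$
to the mapping class group of $P_\Gamma$ \cite{PeVa}. We denote by $Y(\Gamma,b)$ the
oriented $3$-manifold defined by the open book with page $P_\Gamma$ and monodromy
$b$. When $\Gamma$ is not connected, we define $Y(\Gamma,b)$ as the connected sum
over the components, and we put $Y(\emptyset,1)=S^3$.

\begin{lemma}
\label{le:open}
The manifold $Y(\Gamma,b)$ is invariant under conjugation and stabilization. If
$L$ is the closure of $\beta\in\Br_n$, then $Y(A_{n-1},\beta)\simeq\Sigma(L)$.
\end{lemma}

\begin{proof}
Conjugation does not change an open book. For stabilization at $s$, we can assume
$\Gamma$ is connected. Let $\Gamma_1,\ldots,\Gamma_d$ be the components of
$\Gamma\setminus s$. If $d=0$, then the open book is a Hopf band in $S^3$.

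Assume $d\ge1$. The surface $P_\Gamma$ is obtained from
$P_{\Gamma_1}\sqcup\cdots\sqcup P_{\Gamma_d}$ by attaching $d$ bands along $c_s$, which
join these pieces cyclically. The first $d-1$ bands produce a boundary connected
sum $P$, and the open book with page $P$ and monodromy $b$ defines
$Y(\Gamma\setminus s,b)$. The last band is a $1$-handle over which $c_s$ runs once.
So, the open book of $b\sigma_s^{\pm1}$ is a Hopf stabilization of the previous one,
and it defines the same manifold.

Finally, $P_{A_{n-1}}$ is the double cover of the disc branched at $n$ points, and
the half twist $\sigma_i$ lifts to the Dehn twist along $c_i$. This gives the last
assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:inv}(i)]
By \S\ref{se:unfold} and Lemma \ref{le:open}, the connected sums of $N$ copies of
$\Sigma(L)$ and of $N$ copies of $\Sigma(L')$ are homeomorphic as oriented manifolds.
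The result follows from the uniqueness of prime decompositions \cite{Mi}.
\end{proof}

\begin{rem}
View the closures of $ab$ and $\sigma_k^{-1}a\sigma_kb$ as transverse links. The
contact structures on their branched double covers are supported by the open
books above \cite{Pl}. Theorem \ref{th:main} shows that these open books have a
common positive stabilization, so the two contact manifolds are isomorphic.
\end{rem}

\subsection{Burau representations}
\label{se:burau}
Let $\Gamma$ be a simply laced diagram and choose an orientation of its edges.
Let $C$ be the matrix over $\Lambda$ with $C_{ss}=1+t$, with $C_{rs}=-1$ and
$C_{sr}=-t$ for each arrow $r\to s$, and with all other entries zero. We have
$\det C\ne0$, since its value at $t=0$ is $1$.

Let $E_s$ be the diagonal matrix unit at $s$ and let $U_s=E_sC$. We have
$U_s^2=(1+t)U_s$. For $r\ne s$, we have $U_rU_sU_r=tU_r$ if $r$ and $s$ are joined,
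and $U_rU_s=0$ otherwise. It follows that there is a representation $\rho$ of
$B_\Gamma$ with
$$\rho(\sigma_s)=1-E_sC\quad\text{and}\quad\rho(\sigma_s^{-1})=1-t^{-1}E_sC.$$
Given $b\in B_\Gamma$, there is a unique matrix $V(b)$ over $\Lambda$ such that
$\rho(b)=1-V(b)C$, and we have
\begin{equation}
\label{eq:cocycle}
V(bb')=V(b)+\rho(b)V(b')=V(b)+V(b')-V(b)CV(b').
\end{equation}
We put $A(\Gamma,b)=\coker V(b)$. Since $\Gamma$ is a forest, reversing an edge
conjugates $C$ and $V(b)$ by an invertible diagonal matrix. So, this module does
not depend on the orientation. It is the direct sum of the modules attached to
the components of $\Gamma$.

\begin{lemma}
\label{le:burau}
The module $A(\Gamma,b)$ is invariant under conjugation and stabilization. If the
closure of $\beta\in\Br_n$ is a knot $K$, then $A(A_{n-1},\beta)\simeq A(K)$.
\end{lemma}

\begin{proof}
We have $C\rho(g^{-1})=\bigl(1-CV(g^{-1})\bigr)C$, hence
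$$V(gbg^{-1})=\rho(g)\,V(b)\,\bigl(1-CV(g^{-1})\bigr).$$
The last factor has the same determinant as $\rho(g^{-1})$, so it is invertible.
This shows the invariance under conjugation.

Let $b\in B_{\Gamma\setminus s}$ and let $V'$ be its matrix for $\Gamma\setminus s$. By
(\ref{eq:cocycle}), the matrix $V(b)$ is obtained from $V'$ by adding a zero row and
a zero column. In particular, $\rho(b)$ and the identity matrix have the same row
of index $s$. Using (\ref{eq:cocycle}) again, we obtain
$$V(b\sigma_s^{\pm1})=\begin{pmatrix}V'&*\\0&u\end{pmatrix}
\quad\text{with }u\in\{1,t^{-1}\}.$$
This shows the invariance under stabilization.

Assume now $\Gamma=A_{n-1}$. Let $\alpha:\Lambda^{n-1}\to\Lambda^n$ have columns
$e_i-e_{i+1}$ and let $\lambda:\Lambda^n\to\Lambda^{n-1}$ have rows
$te_i^*-e_{i+1}^*$. The map $\alpha$ is a split injection, $\lambda$ is a surjection,
and $\lambda\alpha=C$ for the orientation $i\to i+1$. The unreduced Burau
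representation $\psi$ is given by $\psi(\sigma_i)=1-\alpha E_i\lambda$, hence
$\psi(\beta)=1-\alpha V(\beta)\lambda$ by (\ref{eq:cocycle}). Therefore
$$\coker(1-\psi(\beta))\simeq\coker V(\beta)\oplus\Lambda.$$
On the other hand, $1-\psi(\beta)$ is the Alexander matrix of Artin's presentation
of the group of $K$ \cite[Chapter 3]{Bi}, so its cokernel is $A(K)\oplus\Lambda$.
Since $A(K)$ is a torsion module, so is $\coker V(\beta)$. We conclude by comparing
torsion submodules.
\end{proof}

Theorem \ref{th:inv}(ii) follows from \S\ref{se:unfold} and Lemma \ref{le:burau}.

\subsection{Applications}
\label{se:applications}

\begin{proof}[Proof of Proposition \ref{pr:negative}]
The knots $K\#K$ and $K\#K^r$ are mutants for any $K$. The use of such pairs goes
back to Kearton \cite{Ke}.

Let $y=2t-1$. Given a $\Lambda$-module $A$, let $j(A)$ be the order of the group
$\ker y/y(\ker y^2)$, where the kernels are taken in $A$. This is multiplicative
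on direct sums. We put
$$X=\begin{pmatrix}0&1&0\\0&0&3\\0&0&0\end{pmatrix},\qquad P=2+X,\qquad Q=1+X,
\qquad\Theta=\begin{pmatrix}0&P\\Q^T&0\end{pmatrix}.$$
Since $\Theta-\Theta^T$ is unimodular, $\Theta$ is a Seifert matrix of a knot $K$,
and $\Theta^T$ is one of $K^r$. The Alexander modules of these two knots are, in
some order,
\begin{align*}
A_1&=\coker(tP-Q)\oplus\coker(tQ^T-P^T),\\
A_2&=\coker(tP^T-Q^T)\oplus\coker(tQ-P).
\end{align*}
Each of the four summands is isomorphic to $\BZ[\frac12]^3$ as a group. On the
second summands, $t-2$ is nilpotent, so $y$ is injective. On the first summands,
$y$ acts respectively by $XP^{-1}$ and by its transpose.

For $A_1$, the kernels of $y$ and $y^2$ are spanned by $\{e_1\}$ and $\{e_1,e_2\}$,
and $Xe_2=e_1$. So, $j(A_1)=1$. For $A_2$, they are spanned by $\{e_3\}$ and
$\{e_2,e_3\}$, and $X^Te_2=3e_3$. So, $j(A_2)=3$. It follows that $j$ takes
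different values on $A(K\#K)^{\oplus N}$ and $A(K\#K^r)^{\oplus N}$ for all $N\ge1$.
We conclude by Theorem \ref{th:inv}(ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:converse}]
Let $K'$ be a knot that is Markov equivalent to $K$, so that
$\Sigma(K')\simeq\Sigma(K)$. The unknot and the two-bridge knots are invertible, and
they are determined by their oriented branched double covers \cite{Wa,HoRu}. This
settles the first two cases.

Let $K$ be the Montesinos knot with fractions $p_1/q_1,\ldots,p_r/q_r$, where
$r\ge4$, all $q_i\ge2$, and $q_1$ is even. The other denominators are odd, since
$K$ is a knot. The manifold $\Sigma(K)$ is Seifert fibered with $r$ exceptional
fibers. Its oriented homeomorphism type determines the sum of the fractions and
their unordered list modulo $1$ \cite[Chapter 12]{BuZi}. By the orbifold theorem
and Dunbar's classification \cite{BLP,Du}, a knot with a Seifert fibered branched
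double cover is a torus knot or a Montesinos knot. For a torus knot, there are at
most three exceptional fibers. So, up to orientation, $K'$ is obtained from $K$
by reordering the tangles.

We show that all reorderings are positive mutants of $K$. Moving integral twists
into the first tangle, we can assume that $p_2,\ldots,p_r$ are odd. The first
tangle joins its two left ends to each other, and each of the other tangles joins
its ends diagonally. It follows that the two arcs between any two consecutive
tangles run in opposite directions.

This has two consequences. First, the half-turn about the horizontal core of the
necklace of tangles reverses the orientation of the knot, so these knots are
invertible. Second, for $2\le i<r$, the union of the $i$-th and $(i+1)$-th tangles
has its incoming ends at opposite corners. Its positive mutation is then the
half-turn in the plane of the diagram. Rational tangles are invariant under
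half-turns, so this mutation swaps the two tangles. These transpositions produce
all cyclic orders, and Corollary \ref{cor:main} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:weyl}]
Assume $D_4\not\in\CF$. The components of a diagram $\Gamma\in\CF$ are then paths,
with labels $3$, $4$ or $6$. Let $\Gamma^\circ$ be obtained by erasing the edges with
an even label. There is a morphism $B_\Gamma\to B_{\Gamma^\circ}$ given by
$\sigma_s\mapsto\sigma_s$, and these morphisms take conjugations to conjugations and
stabilizations to stabilizations. So, we can assume that all the diagrams are
disjoint unions of diagrams of type $A$.

Consider an element of a product of classical braid groups such that the closure
of each factor is a knot. We attach to it the connected sum of these knots. This
does not depend on the direction in which the paths are numbered, because
reversing the numbering is conjugation by the half twist. A stabilization
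replaces two factors $\beta_1\in\Br_p$ and $\beta_2\in\Br_q$, where $p,q\ge1$, by
the braid $\beta_1\beta_2\sigma_p^{\pm1}\in\Br_{p+q}$, with $\beta_2$ placed on the
last $q$ strands. The closure of that braid is a connected sum of the closures of
$\beta_1$ and $\beta_2$, and it is a knot if and only if both of them are knots. So,
our knot is defined and constant along any chain of moves that starts at a knot.

\smallskip
Assume now $D_4\in\CF$. We take $n=4$, $k=2$ and
$$a=\sigma_1^2\sigma_2^2\sigma_1,\qquad b=\sigma_3^4\sigma_2^7\sigma_3.$$
The closures $K$ of $ab$ and $K'$ of $\sigma_2^{-1}a\sigma_2b$ are knots, and they are
$\CF$-equivalent by Theorem \ref{th:main}.

The tangle $T_a$ is the horizontal sum of a tangle $R$, which contains the three
crossings $\sigma_1$ and the closing arc, and of the column $\sigma_2^2$. Undoing the
isolated crossing $\sigma_1$ turns $R$ into a twist region, so $R$ is rational. Its
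denominator closure is the closure of $\sigma_1^3$, so its denominator is $3$.
Similarly, $T'_b$ is the horizontal sum of the column $\sigma_2^7$ and of a rational
tangle with denominator $5$.

In the closure of $T_aT'_b$, the left ends of the two tangles are joined, and so are
the right ends. Hence $K$ is a Montesinos knot whose denominators are $(3,2,5,7)$,
in cyclic order. The mutation swaps the two summands of $T_a$, so the denominators
of $K'$ are $(2,3,5,7)$. For Montesinos links with $r\ge3$ tangles whose
denominators satisfy $\sum 1/q_i\le r-2$, the sequence of denominators is an
invariant, up to rotation and reversal \cite[Chapter 12]{BuZi}. The two sequences
are not related in this way, so $K$ and $K'$ are not isotopic.
\end{proof}

\begin{rem}
We expect that Markov equivalent links are always positive mutants. Theorem
\ref{th:inv} is not enough to show this, since a $3$-manifold can be the branched
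double cover of two knots that are not mutants. A counterexample would also be of
interest: by \cite{Rou}, it would give a new operation on links that preserves
Khovanov-Rozansky homology.
\end{rem}

\end{document}
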